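# The critical strength of a decaying field in the Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the nearest-neighbour Ising ferromagnet on $\mathbb Z^d$, $d\ge2$, in a field which depends on the site, at an arbitrary temperature below the critical one. We ask whether the minus phase survives (Problem 1) and whether there is more than one Gibbs state (Problem 2).

For every field of order $1/\|x\|$, with no assumption on sign, symmetry or regularity, we find the exact multiple of the field at which the minus phase disappears. It is given by an isoperimetric problem for the surface tension. For every nonnegative radially decreasing field, the same number separates coexistence from uniqueness. This determines the critical curve for the field $a/\|x\|_1$, the case left open by Bissacot, Cassandro, Cioletti and Presutti. In the plane we obtain an explicit equation for this curve.

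## 1 Introduction

This paper is concerned with the Gibbs states for the formal weight
$$\exp\Big(\beta\sum_{\{x,y\}:\,x\sim y}\sigma_x\sigma_y+\sum_x h_x\sigma_x\Big),\qquad \sigma\in\{-1,1\}^{\mathbb Z^d}. \tag{1.1}$$
Here $d\ge2$, the *field* $h$ is a real function on $\mathbb Z^d$, and $\beta$ exceeds the critical value $\beta_c$ of the model without field. So the spontaneous magnetization $m$ is strictly positive. We have absorbed $\beta$ into the field; the physical field is $h/\beta$.

A Gibbs state is a *minus phase* if the average spin in centred cubes tends to $-m$ almost surely. A *plus phase* is defined likewise. We consider two questions.

* **Problem 1:** Is there a minus phase?
* **Problem 2:** Is there more than one Gibbs state?

For $h\ge0$, a positive answer to Problem 1 gives a positive answer to Problem 2. The converse fails in general (Example 8.2).

We shall keep three *model examples* in mind. In them $\|\cdot\|$ is an *absolute* norm, that is, one depending only on $|x_1|,\dots,|x_d|$. The value $h_0$ is immaterial.

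* (i) The plane: $d=2$ and $h_x=a/\|x\|_1$, where $\|x\|_1=|x_1|+|x_2|$.
* (ii) Powers: $d\ge2$ and $h_x=a/\|x\|^\alpha$ with $a,\alpha>0$.
* (iii) Modulated fields: $d\ge2$ and $h_x=\eta_x/\|x\|$, where $\eta$ is periodic and may change sign.

For the first example the answer is explicit.

**THEOREM 1.1.** *Let $d=2$, $\beta>\beta_c$ and $h_x=a/\|x\|_1$ with $a\ge0$. Put*
$$W=\Big\{w\in\mathbb R^2:\ \cosh w_1+\cosh w_2\le \frac{\cosh^2 2\beta}{\sinh 2\beta}\Big\}, \tag{1.2}$$
*and let $\lambda$ be the unique positive solution of*
$$\int_W e^{\|w\|_1/\lambda}\,dw=4\lambda^2. \tag{1.3}$$
*Define $a_c=\frac{\lambda}{2}\,(1-\sinh^{-4}2\beta)^{-1/8}$. Then the following hold.*

1. *If $a<a_c$, there are both a plus phase and a minus phase.*
2. *If $a>a_c$, there is exactly one Gibbs state.*

*Moreover, $a_c/\beta\to1/\log2$ as $\beta\to\infty$, and $a_c\sim C(\beta-\beta_c)^{7/8}$ with some $C>0$ as $\beta\downarrow\beta_c$.*

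Theorem 2.1 gives the threshold in all dimensions. For general fields, Problems 1 and 2 are treated in Theorems 6.3 and 7.2. We do not decide what happens at the single value $a=a_c$. We do show that the leading asymptotics of the field cannot decide it: both answers occur among fields with $\|x\|h_x\to a_c$ (Proposition 8.1).

Summable fields were studied in [2]. Example (ii), with the norm $\|\cdot\|_1$, is due to Bissacot, Cassandro, Cioletti and Presutti [1]. For large $\beta$ they proved uniqueness if $\alpha<1$, and coexistence if $\alpha>1$ or if $\alpha=1$ and $a/\beta$ is small. Uniqueness for $\alpha<1$ was extended to all temperatures in [10]. The case $\alpha=1$ was left open in [1, Section 5], with the suggestion that the Wulff problem might be relevant, and it is raised again in [3] and [4]. The contour method of [1] needs low temperature and does not locate a threshold. The closest precedent for our formula is the work of Schonmann and Shlosman [20]. They found the critical strength of a constant field of order $1/n$ in a single square of side $n$ with minus boundary condition.

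Our one deep input is the large deviation principle behind the Wulff construction, stated below as Theorem 3.2. It describes one scale, averaged spins, and pure boundary conditions. To obtain coexistence, we derive from it an estimate which carries the minus phase from one scale to the next under an arbitrary boundary condition. To obtain uniqueness, we use two classical correlation inequalities to pass from a macroscopic droplet to the spin at the origin.

The paper is arranged as follows. Section 2 derives the results for the model examples from the general theorems. Section 3 collects the background, and Section 4 proves the correlation inequalities. Section 5 extends the large deviation bounds to irregular fields. Sections 6 and 7 treat Problems 1 and 2. Section 8 shows the limits of the criterion.

We use the following notation. Let $Q=[-\frac12,\frac12]^d$. The letters $k,n,N$ always denote odd positive integers, and $\Lambda_n=nQ\cap\mathbb Z^d$. A function on $\mathbb Z^d$ is regarded as a function on $\mathbb R^d$ which is constant on the cubes $x+Q$. We rescale spins and fields by
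$$\bar\sigma_n(y)=\sigma(ny),\qquad \hat h_n(y)=n\,h(ny),\qquad y\in Q.$$
With $\langle f,v\rangle=\int_Qfv$ we then have
$$\sum_{x\in\Lambda_n}h_x\sigma_x=n^{d-1}\langle\hat h_n,\bar\sigma_n\rangle. \tag{1.4}$$
Lebesgue measure is written $|E|$. "Increasing" and "decreasing" are meant in the weak sense.

## 2 Details for the model examples

Let $\tau$ be the surface tension of the model without field, with the factor $\beta$ included. Its homogeneous extension is a norm on $\mathbb R^d$ which has the symmetries of the lattice (see [8]). The *Wulff shape* is
$$W=\{w:\ w\cdot\nu\le\tau(\nu)\text{ for all }\nu\}.$$
For a set $E$ of finite perimeter, with reduced boundary $\partial^*E$ and outer normal $\nu_E$, the *surface energy* is
$$P(E)=\int_{\partial^*E}\tau(\nu_E)\,d\mathcal H^{d-1}.$$
For other sets, $P(E)=\infty$. Given an absolute norm, we define
$$\lambda=\inf\Big\{\frac{P(E)}{\int_E\|y\|^{-1}dy}:\ E\text{ bounded},\ |E|>0\Big\},\qquad a_c=\frac{\lambda}{2m}. \tag{2.1}$$
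We shall see in Example 2.3 that $0<\lambda<\infty$. Throughout the paper, $\kappa_x=1/\|x\|$ for $x\neq0$, and $\kappa_0=\max_{x\ne0}\kappa_x$.

**THEOREM 2.1.** *Let $d\ge2$ and $\beta>\beta_c$.*

1. *If $\limsup_{x\to\infty}\|x\|\,|h_x|<a_c$, there are both a plus phase and a minus phase.*
2. *If $\liminf_{x\to\infty}\|x\|\,h_x>a_c$, there is exactly one Gibbs state.*
3. *In example (iii), let $a$ be the mean of $\eta$. There is a minus phase if $a<a_c$, and there is none if $a>a_c$.*

In example (ii) we thus have, for all $\beta>\beta_c$, coexistence if $\alpha>1$, uniqueness if $\alpha<1$, and the threshold $a_c$ if $\alpha=1$.

*Proof.* We use the functionals $\mathcal E$ and $e$ defined in (3.3) and (3.4). The functions $\hat\kappa_n$ converge to $1/\|y\|$ in $L^1(Q)$. The ratio in (2.1) is invariant under dilations, so the infimum may be restricted to subsets of $Q$. Hence, by Lemma 3.1,
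$$e(a\kappa)=\mathcal E(a/\|\cdot\|),\quad\text{and this number vanishes if and only if }a\le a_c. \tag{2.2}$$

(1) Outside a finite set, $|h|\le a\kappa$ with $0<a<a_c$. So $e(th)=e(-th)=0$ for $t=a_c/a>1$. Theorem 6.3 gives a minus phase for $h$ and one for $-h$. Flipping all spins turns the latter into a plus phase for $h$.

(2) After changing finitely many values, we have $h\ge a\kappa$ with $a>a_c$. By (2.2) and Theorem 7.2, the field $a\kappa$ has a unique Gibbs state. By Lemma 4.1 and (3.1), so does $h$.

(3) Here $\hat h_n\to a/\|y\|$ weakly in $L^1(Q)$. So $e(th)=\mathcal E(ta/\|\cdot\|)$ by Lemma 3.1, and we apply (2.2) and Theorem 6.3. ∎

The number $\lambda$ is a weighted Cheeger constant. We compute it by the usual method of calibration.

**LEMMA 2.2.** *Let $z:\mathbb R^d\setminus\{0\}\to W$ be locally Lipschitz and homogeneous of degree $0$, with $\operatorname{div}z=\ell/\|y\|$ almost everywhere. Suppose that there is a convex body $K$ with $z\cdot\nu_K=\tau(\nu_K)$ almost everywhere on $\partial K$. Then $\lambda=\ell$.*

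*Proof.* Let $E$ be bounded with $P(E)<\infty$. Apply the Gauss–Green formula to the Lipschitz field $z\min(1,\|y\|/\varepsilon)$. The cutoff changes the volume integral by $O(\varepsilon^{d-1})$. Letting $\varepsilon\to0$, we get
$$\ell\int_E\|y\|^{-1}dy=\int_{\partial^*E}z\cdot\nu_E\,d\mathcal H^{d-1}\le P(E),$$
with equality for $E=K$. ∎

**EXAMPLE 2.3.** If the unit ball of the norm is $W$, take $z=y/\|y\|$ and $K=W$. This gives $\lambda=d-1$, so $a_c=(d-1)/(2m)$. Comparing an arbitrary absolute norm with this one, we obtain
$$(d-1)\min_{w\in\partial W}\|w\|\le\lambda\le(d-1)\max_{w\in\partial W}\|w\|.$$

*Proof of Theorem 1.1.* In the plane, $m=(1-\sinh^{-4}2\beta)^{1/8}$ by the Onsager–Yang formula, and the Wulff shape is the set (1.2); see [18], [19]. The function $\ell\mapsto\ell^{-2}\int_We^{\|w\|_1/\ell}dw$ decreases strictly from $\infty$ to $0$. Let $\ell$ be the point where it equals $4$. In view of Theorem 2.1, we have to show that $\ell$ is the constant $\lambda$ of (2.1).

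Put $\tau_0=\tau(e_1)$. Let $w(s)$, $0\le s\le1$, be a smooth regular parametrization of the arc of $\partial W$ from $(\tau_0,0)$ to $(0,\tau_0)$. Define $R=e^{(w_1+w_2)/\ell}$ and
$$\gamma_1(s)=-\frac1\ell\int_s^1Rw_1',\qquad \gamma_2(s)=\frac1\ell\int_0^sRw_2'.$$
Then $\gamma'=Rw'/\ell$, and hence $(\gamma_1+\gamma_2)'=R'$. Let $W_+$ be the part of $W$ in the first quadrant. Integrating first in $w_1$, we find
$$1=\ell^{-2}\int_{W_+}e^{(w_1+w_2)/\ell}dw=\gamma_2(1)-\big(e^{\tau_0/\ell}-1\big).$$
So $\gamma_2(1)=R(1)$. Since $\gamma_1(1)=0$, it follows that $\|\gamma\|_1=R$ on $[0,1]$.

The tangents $\gamma'$ and $w'$ point in the same direction. Thus $\gamma$ is a convex arc which joins the two positive half-axes and meets them orthogonally. Together with its reflections it bounds a convex body $K$. The outer normal of $K$ at $\gamma(s)$ is the outer normal of $W$ at $w(s)$.

We have $\gamma_1\gamma_2'-\gamma_2\gamma_1'>0$ on $[0,1]$. So we may define $z(r\gamma(s))=w(s)$ for $r>0$, and extend $z$ so that it commutes with the reflections in the axes. The pieces agree on the axes. Hence $z$ is locally Lipschitz off the origin, and $z\cdot\nu_K=\tau(\nu_K)$ on $\partial K$. At $y=r\gamma(s)$,
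$$Dz\,\gamma=0,\qquad Dz\,\gamma'=\frac{w'}r=\frac{\ell}{\|y\|_1}\,\gamma'.$$
Therefore $\operatorname{div}z=\ell/\|y\|_1$, and Lemma 2.2 gives $\lambda=\ell$.

The solution of (1.3) depends continuously on $W$ and is multiplied by $r$ when $W$ is replaced by $rW$. As $\beta\to\infty$, the set $W/(2\beta)$ tends to $[-1,1]^2$. For this square, (1.3) reads $(e^{1/\lambda}-1)^2=1$, so $\lambda=1/\log2$. As $\beta\downarrow\beta_c$, the set $W/\tau_0$ tends to the unit disc, $\tau_0\sim4(\beta-\beta_c)$, and $m$ is asymptotic to a multiple of $(\beta-\beta_c)^{1/8}$. The two asymptotic formulas follow. ∎

## 3 Gibbs states and surface energy

### 3.1 Gibbs states

We refer to [14] for the facts in this paragraph. Let $\mu^\xi_{n,h}$ be the Gibbs measure for (1.1) in $\Lambda_n$ with boundary condition $\xi$. By the FKG inequality it is stochastically increasing in $\xi$ and in $h$. With plus boundary condition the measures decrease as the volume grows, and with minus boundary condition they increase. Their limits $\mu_h^+$ and $\mu_h^-$ are Gibbs states, and every Gibbs state lies between them. By definition, $m=\lim_k\mu^+_{k,0}(\sigma_0)$. Changing finitely many values of $h$ multiplies the Gibbs states by a positive local density, so it affects neither problem.

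Put
$$u_n(h)=\mu^+_{n,h}(\sigma_0)-\mu^-_{n,h}(\sigma_0).$$
This decreases in $n$, and
$$\text{the Gibbs state is unique if and only if }\inf_nu_n(h)=0. \tag{3.1}$$
Indeed, suppose that the infimum vanishes, and couple $\mu_h^-$ and $\mu_h^+$ so that $\sigma^-\le\sigma^+$. Then $\sigma_0^-=\sigma_0^+$ almost surely. In every Gibbs state, the mean of $\sigma_x$ is the mean of $\tanh(h_x+\beta\sum_{y\sim x}\sigma_y)$. So almost sure equality at $x$ forces almost sure equality at its neighbours. Hence $\mu_h^-=\mu_h^+$. The converse is clear.

### 3.2 Surface energy

We need four standard properties of $P$; see [16, Chapters 12, 14, 16 and 20]. Note that $P(E)$ includes the part of the boundary of $E$ which lies on $\partial Q$. As before, $\tau_0=\tau(e_1)$.

* (P1) For convergence in measure, $P$ is lower semicontinuous and the families $\{E\subset Q:P(E)\le L\}$ are compact.
* (P2) There is $c_0>0$ such that $P(E)\ge c_0|E|^{1-1/d}$ for $E\subset Q$.
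* (P3) $P(E\cap E')+P(E\cup E')\le P(E)+P(E')$.
* (P4) Let $E\subset Q$ with $P(E)<\infty$, and let $V(r)=|E\cap rQ|$. For almost every $r\in(0,1)$,
$$P(E\cap rQ)+P\big((Q\setminus E)\cup rQ\big)=P(Q\setminus E)+4\tau_0V'(r). \tag{3.2}$$

In (3.2) the cut $E\cap\partial(rQ)$ has area $2V'(r)$ and is counted twice.

For $f\in L^1(Q)$, the largest possible gain from a droplet is
$$\mathcal E(f)=\sup_{E\subset Q}\Big(2m\int_Ef-P(E)\Big)\ \ge0. \tag{3.3}$$
For a field $h$ we put
$$e(h)=\limsup_{n\to\infty}\mathcal E(\hat h_n),\qquad t_c(h)=\sup\{t\ge0:\ e(th)=0\}. \tag{3.4}$$
The functional $\mathcal E$ is increasing, and it is Lipschitz on $L^1(Q)$. We recall that a subset of $L^1(Q)$ is relatively weakly sequentially compact if and only if it is uniformly integrable.

**LEMMA 3.1.**

1. *The supremum in (3.3) is attained. There is a maximizer $A$ which is contained, up to a null set, in every maximizer.*
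2. *If $f_j\to f$ weakly in $L^1(Q)$, then $\mathcal E(f_j)\to\mathcal E(f)$.*

*Proof.* (1) By (P1), the maximizers form a nonempty compact family. Let $A$ be one of least measure. If $E$ is any maximizer, then so is $A\cap E$, by (P3). Hence $|A\setminus E|=0$.

(2) Testing with a fixed set gives $\liminf\mathcal E(f_j)\ge\mathcal E(f)$. For the other inequality, let $E_j$ be a maximizer for $f_j$. Then $P(E_j)\le2m\|f_j\|_{L^1}$, which is bounded. Pass to a subsequence which realizes $\limsup\mathcal E(f_j)$ and along which $E_j\to E$. By uniform integrability, $\int_{E_j}f_j\to\int_Ef$. Lower semicontinuity of $P$ completes the proof. ∎

### 3.3 Large deviations of surface order

Let $\mathcal X$ be the unit ball of $L^\infty(Q)$ with the weak\* topology. It is compact and metrizable. For $E\subset Q$, let $v_E$ be the profile equal to $m$ on $E$ and to $-m$ on $Q\setminus E$. Define
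$$I^-(v_E)=P(E),\qquad I^+(v_E)=P(Q\setminus E),$$
and let $I^\pm=\infty$ on the rest of $\mathcal X$. By (P1), both functions are lower semicontinuous.

**THEOREM 3.2** (Bodineau, Cerf, Pisztora)**.** *Let $d\ge2$ and $\beta>\beta_c$. For closed $F\subset\mathcal X$ and open $G\subset\mathcal X$,*
$$\limsup_{n\to\infty} n^{1-d}\log\mu^\pm_{n,0}(\bar\sigma_n\in F)\le-\inf_FI^\pm,\qquad \liminf_{n\to\infty} n^{1-d}\log\mu^\pm_{n,0}(\bar\sigma_n\in G)\ge-\inf_GI^\pm.$$

This goes back to [5] and [9], and a full account is in [8]. The two conditions imposed there on the temperature hold for every $\beta>\beta_c$: slab percolation by [6], and uniqueness of the random-cluster measure by [7]. The coarse graining needed for $d=2$ is in [11].

The theorem is often stated for the measure $n^{-d}\sum_x\sigma_x\delta_{x/n}$. The two forms are equivalent. Indeed, the integrals of a continuous function against this measure and against $\bar\sigma_n$ differ by $o(1)$, uniformly in $\sigma$.

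## 4 Consequences of the ferromagnetic interaction

The two lemmas of this section rest on known arguments, which we reproduce because we need them for nonconstant fields. The first uses the four replicas of Ellis and Monroe [13]; for constant fields compare Higuchi [15].

**LEMMA 4.1.** *If $0\le g\le h$ on $\Lambda_n$, then $u_n(h)\le u_n(g)$.*

*Proof.* We show that $\partial u_n/\partial h_y\le0$ whenever $h\ge0$. The two boundary conditions amount to the fields $h\pm q$ on $\Lambda_n$, with $q\ge0$. Take independent configurations $\sigma^1,\sigma^2$ with law $\mu^+_{n,h}$ and $\sigma^3,\sigma^4$ with law $\mu^-_{n,h}$. At each site make the orthogonal substitution
$$\begin{aligned}
X^1&=\tfrac12(\sigma^1+\sigma^2+\sigma^3+\sigma^4),&X^2&=\tfrac12(\sigma^1+\sigma^2-\sigma^3-\sigma^4),\\
X^3&=\tfrac12(\sigma^1-\sigma^2+\sigma^3-\sigma^4),&X^4&=\tfrac12(-\sigma^1+\sigma^2+\sigma^3-\sigma^4).
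\end{aligned}$$
The joint weight becomes
$$\exp\Big(\beta\sum_{x\sim x'}\sum_{i=1}^4X^i_xX^i_{x'}+2\sum_x(h_xX^1_x+q_xX^2_x)\Big).$$

The sixteen values of $X_x$ are the eight vectors $\pm2e_i$ and the eight vectors in $\{-1,1\}^4$ whose coordinates have product $1$. The sum of any monomial over either family is nonnegative. Expanding the exponential, we see that every monomial in the variables $X^i_x$ has nonnegative mean. In particular,
$$0\le2\,\mathbb E[X^3_0X^4_y]=\operatorname{Cov}_{\mu^-_{n,h}}(\sigma_0,\sigma_y)-\operatorname{Cov}_{\mu^+_{n,h}}(\sigma_0,\sigma_y)=-\frac{\partial u_n}{\partial h_y}.\qquad∎$$

We call a field $h$ *decreasing* if $h_x\ge h_y$ whenever $|x_i|\le|y_i|$ for all $i$. The next lemma is a version of the reflection inequality of Schrader [21] and of Messager and Miracle-Solé [17].

**LEMMA 4.2.** *If $g\ge0$ is decreasing, then $\mu^-_{n,g}(\sigma_x)\le\mu^-_{n,g}(\sigma_0)$ for all $x\in\Lambda_n$.*

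*Proof.* By symmetry and induction it suffices to compare $x$ with $x-e_1$ when $x_1\ge1$. Let $\theta$ be the reflection which exchanges these two sites. Put $H=\{y\in\Lambda_n:y_1<x_1\}$ and $\Lambda'=H\cup\theta H$, so that $\Lambda'\supset\Lambda_n$.

Consider the model in $\Lambda'$ with minus boundary condition and with the field $g'$ equal to $g$ on $\Lambda_n$ and to $-L$ elsewhere. As $L\to\infty$, its law converges to $\mu^-_{n,g}$. For $L\ge0$ and $y\in H$ we have $g'_y\ge g'_{\theta y}$.

Condition on the sums $\sigma_y+\sigma_{\theta y}$, $y\in H$, and let $Z\subset H$ be the set where they vanish. The remaining variables are $\sigma_y=-\sigma_{\theta y}$, $y\in Z$. Their interactions with the fixed spins and with the boundary cancel in pairs, and the edges crossing the mirror contribute a constant. So they form an Ising model with coupling $2\beta$ and field $g'_y-g'_{\theta y}\ge0$. Their means are therefore nonnegative.

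Thus $\sigma_y-\sigma_{\theta y}$ has nonnegative mean for each $y\in H$. Take $y=x-e_1$ and let $L\to\infty$. ∎

## 5 Application of Varadhan's lemma

The fields $\hat h_n$ may oscillate on the scale of the lattice, so Theorem 3.2 does not apply to them directly. The following bound of volume order removes this difficulty.

**LEMMA 5.1.** *For every $\varepsilon>0$ there is $c>0$ such that, for all large $n$ and all measurable $\varphi:Q\to[0,1]$,*
$$\mu^\pm_{n,0}\Big(|\langle\varphi,\bar\sigma_n\rangle|>m\int_Q\varphi+\varepsilon\Big)\le2e^{-cn^d}.$$

*Proof.* Choose $k$ and then a constant field $s>0$ such that $\mu^+_{k,s}(\sigma_0)\le m+\varepsilon/4$. Let $\varphi_x$ be the average of $\varphi$ over $(x+Q)/n$, and put
$$S=\sum_{x\in\Lambda_n}\varphi_x\sigma_x=n^d\langle\varphi,\bar\sigma_n\rangle.$$
By monotonicity, $\mu^+_{n,s\varphi}(\sigma_x)\le m+\varepsilon/4$ whenever $x+\Lambda_k\subset\Lambda_n$. There are only $o(n^d)$ other sites. By convexity of the logarithmic moment generating function, for large $n$,
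$$\log\mu^+_{n,0}(e^{sS})\le s\,\mu^+_{n,s\varphi}(S)\le sn^d\Big(m\int_Q\varphi+\frac\varepsilon2\Big).$$
Markov's inequality bounds the upper deviation under $\mu^+_{n,0}$ by $e^{-s\varepsilon n^d/2}$. This event is increasing, so the bound also holds under $\mu^-_{n,0}$. Flipping the spins gives the lower deviation. ∎

For $f\in L^1(Q)$ define $J_f^\pm(v)=I^\pm(v)-\langle f,v+m\rangle$. Thus
$$J_f^\pm(v_E)=I^\pm(v_E)-2m\int_Ef,\qquad \min J_f^-=-\mathcal E(f).$$

**PROPOSITION 5.2.** *Let $n\to\infty$ along a subsequence. Let $h$ be a field, possibly depending on $n$, such that $\hat h_n\to f$ weakly in $L^1(Q)$. Then*
$$n^{1-d}\log\mu^\pm_{n,0}\Big(\exp\sum_{x\in\Lambda_n}h_x(\sigma_x+m)\Big)\longrightarrow-\min J_f^\pm, \tag{5.1}$$
*and, for every closed $F\subset\mathcal X$,*
$$\limsup n^{1-d}\log\mu^\pm_{n,h}(\bar\sigma_n\in F)\le\min J_f^\pm-\inf_FJ_f^\pm. \tag{5.2}$$

*Proof.* Put $g_n=\hat h_n-f$. We claim that, for every $\varepsilon>0$,
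$$n^{1-d}\log\mu^\pm_{n,0}\big(|\langle g_n,\bar\sigma_n\rangle|>6\varepsilon\big)\longrightarrow-\infty. \tag{5.3}$$
By uniform integrability there is $M$ such that the truncation $g_n'$ of $g_n$ at $\pm M$ satisfies $\|g_n-g_n'\|_{L^1}\le\varepsilon$ for all $n$.

Fix $E\subset Q$ and let $\chi=v_E/m$. The set
$$U_E=\{v\in\mathcal X:\ M\langle\chi,v_E-v\rangle<\varepsilon\}$$
is an open neighbourhood of $v_E$. For $\psi=g_n'$ and for $\psi=-g_n'$ we have the identity
$$\langle\psi,\bar\sigma_n-v_E\rangle=\int_E(M+\psi)(\bar\sigma_n-m)+\int_{Q\setminus E}(M-\psi)(-\bar\sigma_n-m)+M\langle\chi,v_E-\bar\sigma_n\rangle.$$
The weights $M\pm\psi$ lie in $[0,2M]$. By Lemma 5.1, both integrals are at most $\varepsilon$, for both choices of $\psi$, outside an event of probability $O(e^{-cn^d})$.

Outside this event, $\bar\sigma_n\in U_E$ implies $|\langle g_n',\bar\sigma_n-v_E\rangle|\le3\varepsilon$, and hence $|\langle g_n,\bar\sigma_n-v_E\rangle|\le5\varepsilon$. Since $\langle g_n,v_E\rangle\to0$, it implies $|\langle g_n,\bar\sigma_n\rangle|\le6\varepsilon$ for large $n$.

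Given $L$, cover the compact set $\{I^\pm\le L\}$ by finitely many sets $U_E$. By Theorem 3.2, the probability that $\bar\sigma_n$ lies in none of them is at most $\exp(-(L-o(1))n^{d-1})$. As $L$ is arbitrary, (5.3) follows.

By (1.4), the exponent in (5.1) is $n^{d-1}\langle f+g_n,\bar\sigma_n+m\rangle$. The variables $\langle g_n,\bar\sigma_n\rangle$ are uniformly bounded, and $\int_Qg_n\to0$. So (5.3) allows us to omit $g_n$ when computing exponential rates.

The function $\langle f,\cdot+m\rangle$ is continuous on $\mathcal X$. Varadhan's lemma [12, Section 4.3] now gives (5.1). It also gives the upper bound $-\inf_FJ_f^\pm$ for the same expectation restricted to $\{\bar\sigma_n\in F\}$. Taking the quotient yields (5.2). ∎

## 6 The minus phase for general fields

We call a field $h$ *diffuse* if the sequence $(\hat h_n)$ is uniformly integrable on $Q$. Every field with $|h_x|=O(1/\|x\|)$ is diffuse, because then $|\hat h_n(y)|\le C/\|y\|$. So is every field with $\sum_{x\in\Lambda_n}|h_x|=o(n^{d-1})$, and so is a sum of diffuse fields.

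We begin with a deterministic estimate. Its second part says that, under a strong negative field, a plus boundary cannot make a droplet in the centre cheap. The proof uses the slicing argument familiar from density estimates for minimal surfaces.

**LEMMA 6.1.** *For every $t>1$ there are $b,M>0$ with the following property. If $f\in L^1(Q)$ and $\mathcal E(tf)=0$, then, for all $E\subset Q$,*
$$J_f^-(v_E)\ge2b\,|E|^{1-1/d}, \tag{6.1}$$
$$J^+_{f-M}(v_E)\ge\min J^+_{f-M}+b\,|E\cap\tfrac13Q|^{1-1/d}. \tag{6.2}$$

*Proof.* By assumption, $2m\int_Ef\le P(E)/t$. So (P2) gives (6.1) with $2b=(1-1/t)c_0$.

Choose $M$ with $2mMb>(12d\tau_0)^2$. Let $V(r)=|E\cap rQ|$. For (6.2) we may assume that $P(E)<\infty$ and $V(1/3)>0$. We claim that
$$4\tau_0V'(r)\le2mMV(r)+bV(r)^{1-1/d} \tag{6.3}$$
on a subset of $(1/3,1)$ of positive measure.

Otherwise $Y=V^{1/d}$, which is Lipschitz on $[1/3,1]$, satisfies $4d\tau_0Y'\ge2mMY+b$ almost everywhere. Integration over $[1/3,2/3]$ gives $Y(2/3)\ge b/(12d\tau_0)$. Integration over $[2/3,1]$ then gives
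$$Y(1)\ge\frac{2mMb}{(12d\tau_0)^2}>1,$$
which is impossible.

Take $r\in(1/3,1)$ satisfying (3.2) and (6.3). Using (6.1) for $E\cap rQ$, we obtain
$$J^+_{f-M}(v_E)-J^+_{f-M}(v_{E\setminus rQ})=J_f^-(v_{E\cap rQ})+2mMV(r)-4\tau_0V'(r)\ge bV(r)^{1-1/d}.$$
Since $V(r)\ge V(1/3)$, this proves (6.2). ∎

The proportion of plus phase in $\Lambda_n$ is measured by
$$\rho_n=\frac1{2mn^d}\sum_{x\in\Lambda_n}(\sigma_x+m).$$
This is a continuous function of $\bar\sigma_n$, and its value at the profile $v_E$ is $|E|$. The next proposition is the main step. It passes from scale $3n$ to scale $n$ without increasing the tolerance $\delta$.

**PROPOSITION 6.2.** *Let $t>1$. Let $\mathcal F$ be a set of fields such that the functions $\hat h_n$, for $h\in\mathcal F$ and all $n$, are uniformly integrable, and such that $\sup_{h\in\mathcal F}\mathcal E(t\hat h_n)\to0$. For every sufficiently small $\delta>0$ there are $c>0$ and $n_0$ such that*
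$$\mu^-_{n,h}(|\rho_n|\ge\delta)\le e^{-cn^{d-1}}, \tag{6.4}$$
$$\mu^\xi_{3n,h}(\rho_{3n}\le\delta\le\rho_n)\le e^{-cn^{d-1}} \tag{6.5}$$
*for all $n\ge n_0$, all $h\in\mathcal F$ and all boundary conditions $\xi$.*

*Proof.* Take $b$ and $M$ from Lemma 6.1. Since $1-1/d<1$, for small $\delta$ we have
$$2c:=b(3^{-d}\delta)^{1-1/d}-2mM\delta>0.$$

Suppose that (6.4) fails along a sequence $n\to\infty$, with $h$ depending on $n$. Passing to a subsequence, we have $\hat h_n\to f$ weakly, and $\mathcal E(tf)=0$ by Lemma 3.1. By (6.1), $\min J_f^-=0$, and $J_f^-\ge2b\delta^{1-1/d}\ge2c$ on the closed set describing the event in (6.4). This contradicts (5.2).

Now suppose that (6.5) fails along a sequence, with $h$ and $\xi$ depending on $n$. Put $N=3n$. As before we may assume that $\hat h_N\to f$ weakly, with $\mathcal E(tf)=0$. Consider the decreasing function
$$T=\exp\Big(-\frac MN\sum_{x\in\Lambda_N}(\sigma_x+m)\Big)=\exp\big(-2mMN^{d-1}\rho_N\big).$$
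Weighting by $T$ replaces the field $h$ by $h-M/N$. Moreover, the event $\{\rho_n\ge\delta\}$ is increasing. Therefore
$$\begin{aligned}
\mu^\xi_{N,h}(\rho_N\le\delta\le\rho_n)
&\le e^{2mM\delta N^{d-1}}\,\mu^\xi_{N,h}\big(T\,1_{\{\rho_n\ge\delta\}}\big)\\
&=e^{2mM\delta N^{d-1}}\,\mu^\xi_{N,h}(T)\ \mu^\xi_{N,h-M/N}(\rho_n\ge\delta)\\
&\le e^{2mM\delta N^{d-1}}\,\mu^-_{N,h}(T)\ \mu^+_{N,h-M/N}(\rho_n\ge\delta).
\end{aligned}$$

Only pure boundary conditions remain. Applying (5.1) to $h-M/N$ and to $h$, we get
$$N^{1-d}\log\mu^-_{N,h}(T)\longrightarrow\mathcal E(f-M)-\mathcal E(f)\le0.$$
The event $\{\rho_n\ge\delta\}$ is a closed condition on $\bar\sigma_N$. For the profile $v_E$ it reads $|E\cap\frac13Q|\ge3^{-d}\delta$. So (5.2) and (6.2) give
$$\limsup N^{1-d}\log\mu^+_{N,h-M/N}(\rho_n\ge\delta)\le-b(3^{-d}\delta)^{1-1/d}.$$
Altogether, the probability in (6.5) is at most $\exp(-(2c-o(1))N^{d-1})$, a contradiction. ∎

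We can now answer Problem 1.

**THEOREM 6.3.** *Let $h$ be a diffuse field.*

1. *If $e(th)=0$ for some $t>1$, then $\mu_h^-$ is a minus phase.*
2. *If $e(h)>0$, there is no minus phase.*

*Consequently, the field $th$ has a minus phase for $0<t<t_c(h)$, and has none for $t>t_c(h)$.*

*Proof.* (1) Apply Proposition 6.2 with $\mathcal F=\{h\}$ and a small $\delta$. Let $n\ge n_0$ and $K\in\mathbb N$. If $\rho_n\ge\delta$, then either $\rho_{3^Kn}\ge\delta$, or there is $j$ with $0\le j<K$ and
$$\rho_{3^{j+1}n}<\delta\le\rho_{3^jn}.$$
Under $\mu^-_{3^Kn,h}$, the first event is bounded by (6.4). The event with index $j$ is bounded by (6.5), after conditioning on the spins outside $\Lambda_{3^{j+1}n}$. Letting $K\to\infty$, we obtain
$$\mu_h^-(\rho_n\ge\delta)\le\sum_{j\ge0}\exp\big(-c(3^jn)^{d-1}\big). \tag{6.6}$$
By monotonicity and (6.4), we also have
$$\mu_h^-(\rho_n\le-\delta)\le\mu^-_{n,h}(\rho_n\le-\delta)\le e^{-cn^{d-1}}.$$
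Both bounds are summable in $n$, and $\delta$ is arbitrarily small. By the Borel–Cantelli lemma, $\rho_n\to0$ almost surely.

(2) Along a subsequence, $\hat h_n\to f$ weakly with $\mathcal E(f)>0$. Choose $\delta>0$ such that $2m\int_E|f|\le\mathcal E(f)/2$ whenever $|E|\le\delta$. For such sets, $J_f^-(v_E)\ge\min J_f^-+\mathcal E(f)/2$. By monotonicity and (5.2), every Gibbs state $\mu$ satisfies
$$\mu(\rho_n\le\delta)\le\mu^-_{n,h}(\rho_n\le\delta)\longrightarrow0$$
along the subsequence. So $\mu$ is not a minus phase.

The last statement follows from the definition of $t_c(h)$. ∎

**REMARK 6.4.** If $h\ge0$, then $\mu_h^+(\sigma_x)\ge m$ for all $x$, so the mean of $\rho_n$ under $\mu_h^+$ is at least $1$. The variables $\rho_n$ are uniformly bounded. Hence $\mu_h^-\ne\mu_h^+$ as soon as $\mu_h^-(\rho_n\ge1/2)\to0$.

## 7 Uniqueness for decreasing fields

For a decreasing field, favourable droplets along a single sequence of scales already force uniqueness.

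**PROPOSITION 7.1.** *Let $h\ge0$ be decreasing. If $\limsup_n\mathcal E(\hat h_n\wedge M)>0$ for some $M>0$, there is exactly one Gibbs state.*

*Proof.* Let $g=h\wedge(M/n)$. This is a decreasing field which depends on $n$, and $\hat g_n=\hat h_n\wedge M$. We pass to a subsequence along which $\hat g_n\to f$ weakly, with $\mathcal E(f)>0$. Let $A$ be the smallest maximizer for $f$, given by Lemma 3.1. Then $|A|>0$.

For $\varepsilon>0$, the compact set
$$F=\Big\{v\in\mathcal X:\ \int_Av\le(m-\varepsilon)|A|\Big\}$$
contains no minimizer of $J_f^-$, since every minimizer equals $m$ on $A$. By lower semicontinuity, $\inf_FJ_f^->\min J_f^-$. So $\mu^-_{n,g}(\bar\sigma_n\in F)\to0$ by (5.2). Lemma 4.2 now gives
$$\mu^-_{n,g}(\sigma_0)\ge\frac1{|A|}\,\mu^-_{n,g}\Big(\int_A\bar\sigma_n\Big)\ge m-\varepsilon-o(1).$$

On the other hand, choose $k$ with $\mu^+_{k,0}(\sigma_0)\le m+\varepsilon$. Since $g\le M/n$, for $n\ge k$ we have
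$$\mu^+_{n,g}(\sigma_0)\le\mu^+_{k,M/n}(\sigma_0)\le m+\varepsilon+o(1).$$
By Lemma 4.1, $u_n(h)\le u_n(g)\le2\varepsilon+o(1)$ along the subsequence. We conclude by (3.1). ∎

**THEOREM 7.2.** *Let $d\ge2$, $\beta>\beta_c$ and $h\ge0$. Assume one of the following.*

* *(a) The field $h$ is decreasing and diffuse.*
* *(b) $h_x=\phi(\|x\|)$ for an absolute norm and a decreasing function $\phi:[0,\infty)\to[0,\infty)$.*

*Then, for $t>0$ with $t\ne t_c(h)$, the following statements are equivalent.*

1. *The field $th$ has a minus phase.*
2. *The field $th$ has more than one Gibbs state.*
3. *$t<t_c(h)$.*

*Proof.* Assume (a).

(3) ⇒ (1): Theorem 6.3.

(1) ⇒ (2): By Remark 6.4, $\mu^+_{th}$ is not a minus phase.

(2) ⇒ (3): Suppose that $t>t_c(h)$, so that $e(th)>0$. By uniform integrability, truncation at a large level $M$ changes the functions $t\hat h_n$ uniformly little in $L^1(Q)$. Since $\mathcal E$ is Lipschitz, Proposition 7.1 applies to $th$. Hence (2) fails.

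Now assume (b). An absolute norm is increasing in each $|x_i|$, so $h$ is decreasing. If $r\phi(r)$ is bounded, we are in case (a).

Otherwise $\limsup_nn\min_{\Lambda_n}h=\infty$. Fix $M>P(Q)/(2m)$, so that $\mathcal E(M)>0$. For each $t>0$ we have $(t\hat h_n)\wedge M=M$ on $Q$ for infinitely many $n$. Thus $t_c(h)=0$, and Proposition 7.1 gives uniqueness. All three statements are then false. ∎

## 8 Cases where the criterion does not decide

The strict inequalities in Theorem 2.1(1) and (2) cannot be relaxed.

**PROPOSITION 8.1.** *Among the fields $h\ge0$ with $\|x\|h_x\to a_c$, there is one with a unique Gibbs state, and there is one with several.*

*Proof.* For the first field, let $a_j>a_c$ decrease to $a_c$. By Theorem 2.1 there are $n_1<n_2<\dots$ with $u_{n_j}(a_j\kappa)<1/j$. Put $h_x=a_j\kappa_x$, where $j$ is the least index with $x\in\Lambda_{n_j}$. Then $h\ge a_j\kappa$ on $\Lambda_{n_j}$. Lemma 4.1 gives $u_{n_j}(h)<1/j$, so the Gibbs state is unique.

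For the second field, let $a_j\in(0,a_c)$ increase to $a_c$. By (2.2), Proposition 6.2 applies to $\mathcal F_j=\{h:0\le h\le a_j\kappa\}$ with $t=a_c/a_j$. So we can choose
$$\tfrac12>\delta_1\ge\delta_2\ge\dots>0\qquad\text{and}\qquad n_1<n_2<\dots$$
such that the probabilities in (6.4) and (6.5), with $\delta=\delta_j$, are at most $1/n$ for $n\ge n_j$ and $h\in\mathcal F_j$.

Put $h_x=a_j\kappa_x$, where $j$ is the least index with $x\in\Lambda_{3n_{j+1}}$. For $n_j\le n<n_{j+1}$ let $\delta(n)=\delta_j$. For these $n$, the field $h$ agrees on $\Lambda_{3n}$ with a member of $\mathcal F_j$. Since $\delta(3n)\le\delta(n)$, we get
$$\mu^-_{n,h}\big(\rho_n\ge\delta(n)\big)\le\frac1n,\qquad \mu^\xi_{3n,h}\big(\rho_{3n}<\delta(3n),\ \rho_n\ge\delta(n)\big)\le\frac1n.$$
The argument leading to (6.6) gives
$$\mu_h^-(\rho_n\ge\delta(n))\le\sum_{i\ge0}(3^in)^{-1}\longrightarrow0.$$
By Remark 6.4, $\mu_h^-\ne\mu_h^+$. ∎

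Finally, for fields which are not decreasing, Problems 1 and 2 may have different answers.

**EXAMPLE 8.2.** Fix $L>P(Q)/(2m)$. For $0<\varepsilon<1/8$, let $E=\frac14e_1+\varepsilon Q$. Define $h_x=L\varepsilon^{-1}3^{-j}$ if $x\in3^jE$ for some $j\in\mathbb N$, and $h_x=0$ otherwise. Then $h\ge0$ and $h_x=O(1/\|x\|)$. Testing (3.3) with $E$ at the scales $3^j$ gives
$$e(h)\ge\varepsilon^{d-1}\big(2mL-P(Q)\big)>0.$$
By Theorem 6.3 there is no minus phase.

Now take $\delta<1/2$ and $c$ from Proposition 6.2 for the zero field. With a constant $C$ independent of $\varepsilon$,
$$\limsup_n\,n^{1-d}\sum_{x\in\Lambda_{3n}}h_x\le CL\varepsilon^{d-1}.$$
Switching on $h$ in a volume $\Lambda$ multiplies probabilities by at most $\exp(2\sum_{x\in\Lambda}h_x)$. So, if $\varepsilon$ is small, (6.4) and (6.5) hold for $h$ and large $n$, with $c/2$ in place of $c$. Then (6.6) holds with $c/2$ as well, and Remark 6.4 shows that $\mu_h^-\neq\mu_h^+$.

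## References

[1] R. Bissacot, M. Cassandro, L. Cioletti and E. Presutti. Phase transitions in ferromagnetic Ising models with spatially dependent magnetic fields. *Comm. Math. Phys.* 337 (2015), 41–53.

[2] R. Bissacot and L. Cioletti. Phase transition in ferromagnetic Ising models with non-uniform external magnetic fields. *J. Stat. Phys.* 139 (2010), 769–778.

[3] R. Bissacot, E. O. Endo, A. C. D. van Enter, B. Kimura and W. M. Ruszel. Contour methods for long-range Ising models: weakening nearest-neighbor interactions and adding decaying fields. *Ann. Henri Poincaré* 19 (2018), 2557–2574.

[4] R. Bissacot and J. Maia. Phase transitions in the semi-infinite Ising model with a decaying field. arXiv:2311.18058.

[5] T. Bodineau. The Wulff construction in three and more dimensions. *Comm. Math. Phys.* 207 (1999), 197–229.

[6] T. Bodineau. Slab percolation for the Ising model. *Probab. Theory Related Fields* 132 (2005), 83–118.

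[7] T. Bodineau. Translation invariant Gibbs states for the Ising model. *Probab. Theory Related Fields* 135 (2006), 153–168.

[8] R. Cerf. *The Wulff Crystal in Ising and Percolation Models.* Lecture Notes in Math. 1878, Springer, 2006.

[9] R. Cerf and Á. Pisztora. On the Wulff crystal in the Ising model. *Ann. Probab.* 28 (2000), 947–1017.

[10] L. Cioletti and R. Vila. Graphical representations for Ising and Potts models in general external fields. *J. Stat. Phys.* 162 (2016), 81–122.

[11] O. Couronné and R. J. Messikh. Surface order large deviations for 2D FK-percolation and Potts models. *Stochastic Process. Appl.* 113 (2004), 81–99.

[12] A. Dembo and O. Zeitouni. *Large Deviations Techniques and Applications.* Second edition, Springer, 1998.

[13] R. S. Ellis and J. L. Monroe. A simple proof of the GHS and further inequalities. *Comm. Math. Phys.* 41 (1975), 33–38.

[14] S. Friedli and Y. Velenik. *Statistical Mechanics of Lattice Systems.* Cambridge University Press, 2017.

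[15] Y. Higuchi. Coexistence of infinite (∗)-clusters II. Ising percolation in two dimensions. *Probab. Theory Related Fields* 97 (1993), 1–33.

[16] F. Maggi. *Sets of Finite Perimeter and Geometric Variational Problems.* Cambridge University Press, 2012.

[17] A. Messager and S. Miracle-Solé. Correlation functions and boundary conditions in the Ising ferromagnet. *J. Stat. Phys.* 17 (1977), 245–262.

[18] R. J. Messikh. The surface tension near criticality of the 2d-Ising model. arXiv:math/0610636.

[19] S. Miracle-Solé. Facet shapes in a Wulff crystal. arXiv:1206.3736.

[20] R. H. Schonmann and S. B. Shlosman. Constrained variational problem with applications to the Ising model. *J. Stat. Phys.* 83 (1996), 867–905.

[21] R. Schrader. New correlation inequalities for the Ising model and $P(\phi)$ theories. *Phys. Rev. B* 15 (1977), 2798–2803.
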